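\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bn}{{\mathbf n}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\CE}{{\mathcal E}}
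\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CY}{{\mathcal Y}}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Global wellposedness of the 3D compressible Navier--Stokes equations with free surface in general unbounded domains: a criterion for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without surface tension, a viscous barotropic fluid can rest in a domain of any shape. We determine which of these rest states are stable, among all unbounded domains of $\BR^3$ with uniformly $C^3$ boundary. Stability means that small data generate a global solution of the free boundary problem whose deformation is bounded by a multiple of the data. We prove that this holds if and only if the domain supports the Korn--Sobolev inequality $\|\nabla\bv\|_{L_2}+\|\bv\|_{L_6}\le C\|\nabla \bv+(\nabla\bv)^\top\|_{L_2}$. The solution is then unique and decays, and the fluid settles in a new domain, given to first order by a stationary Stokes problem. The half-space, domains above graphs of arbitrary bounded slope, aperture domains, exterior domains and fluids with infinitely many cavities are stable, while free films and threads are not. The proof needs neither $L_p$-$L_q$ decay estimates nor the time integrability of the velocity gradient.
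\vskip1pc\noindent
2020 MSC: Primary 35Q30; Secondary 35R35, 76N10.
\vskip0.5pc\noindent
Keywords: compressible viscous fluid, free boundary problem, unbounded domain, global wellposedness, Korn inequality, maximal regularity.
\end{abstract}

\section{Introduction}
\subsection{Model}
Consider a viscous barotropic fluid filling an unbounded domain $\Omega_t\subset\BR^3$ whose entire boundary $\Gamma_t$ is free. Surface tension is neglected, and the outer pressure is $P(\rho_e)$, where $\rho_e>0$ is the density at infinity. The density $\rho$, the velocity $\bv$ and the domain obey
\begin{equation}\label{eq:CNS}
\left\{\begin{aligned}
&\pd_t\rho+\dv(\rho\bv)=0 &&\text{in }\Omega_t,\\
&\rho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV\big(\bS(\nabla\bv)-P(\rho)\bI\big)=0&&\text{in }\Omega_t,\\
&\big(\bS(\nabla\bv)-P(\rho)\bI\big)\bn_t=-P(\rho_e)\bn_t,\quad V_{\Gamma_t}=\bv\cdot\bn_t&&\text{on }\Gamma_t,\\
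&(\rho,\bv,\Omega_t)|_{t=0}=(\rho_0,\bv_0,\Omega).
\end{aligned}\right.
\end{equation}
Here $\bn_t$ and $V_{\Gamma_t}$ are the outer unit normal and the normal velocity of $\Gamma_t$, $(\nabla\bv)_{ij}=\pd_jv_i$, $\DV$ acts on rows, and
\[
\bS(\bM)=\mu(\bM+\bM^\top)+(\nu-\mu)(\tr\bM)\bI,\qquad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top .
\]
We assume that $P$ is smooth on $(0,\infty)$ with $P'(\rho_e)>0$, and that the shear and bulk viscosities are positive, that is, $\mu>0$ and $\nu>\mu/3$. For every $\Omega$ the triple $(\rho_e,0,\Omega)$ is a steady solution. We ask for which $\Omega$ it is stable.

\medskip
Global solutions near a constant state were obtained by Matsumura and Nishida in the whole space \cite{MN80}, and in the half-space and exterior domains with a fixed wall \cite{MN83}. Danchin \cite{Dan} reached the critical regularity in the whole space. For the free boundary problem, local solutions go back to Tani \cite{Tani} and Secchi and Valli \cite{SV}. Enomoto, von Below and Shibata \cite{EBS} constructed them in general uniformly smooth domains.

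The global theory of \eqref{eq:CNS} has been developed one geometry at a time. Bounded domains were treated by Zaj\k{a}czkowski \cite{Zaj}, and a layer over a rigid bottom, with gravity, by Gui and Zhang \cite{GZ}. The work closest to ours is that of Shibata and Zhang \cite{SZ}. They proved global wellposedness in three dimensional exterior domains, and pointed out that the shape of the cavity plays no role. Their proof rests on the $L_p$-$L_q$ decay estimates of \cite{SZdecay}, which use the compactness of the boundary.

For incompressible fluids, the half-space and its small perturbations are studied in \cite{DHMT,MPS,OgS,SW}. Oishi and Shibata \cite{OS} allow general unbounded domains, but take the decay estimates of the Stokes semigroup as a hypothesis. For \eqref{eq:CNS} we are not aware of an earlier global result with a noncompact free surface and infinite depth, even in the half-space.

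\subsection{Lagrangian coordinates and main result}
We call $\Omega$ a \emph{uniform $C^3$ domain} if there are $r_0,K>0$ with the following property. For each $x_0\in\Gamma=\pd\Omega$, after a rigid motion sending $x_0$ to the origin,
\[
\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_3>h(x_1,x_2)\},\qquad h(0)=0,\quad\nabla h(0)=0,\quad\|h\|_{C^3}\le K .
\]
This restricts $\Omega$ only at small scales. We write $\|\cdot\|_r$ for the norm of $L_r=L_r(\Omega)$, $H^k=H^k_2(\Omega)$ for the Sobolev spaces, and $(\cdot,\cdot)$ for the product of $L_2$.

Given the Lagrangian velocity $\bu$, put
\[
\bw(y,t)=\int_0^t\bu(y,s)\,ds,\qquad X=y+\bw,\qquad \bA=\bI+\nabla\bw,\qquad J=\det\bA .
\]
Then $\Omega_t=X(\Omega,t)$, and the Lagrangian density is $\eta=\rho_0/J$. By Piola's identity, \eqref{eq:CNS} becomes
\begin{equation}\label{eq:L}
\left\{\begin{aligned}
&\rho_0\pd_t\bu=\DV\bT\ \text{ in }\Omega\times\BR_+,\qquad \bT\bn=0\ \text{ on }\Gamma\times\BR_+,\qquad\bu|_{t=0}=\bv_0,\\
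&\bT=J\big(\bS(\nabla\bu\,\bA^{-1})-q\bI\big)\bA^{-\top},\qquad q=P(\eta)-P(\rho_e),
\end{aligned}\right.
\end{equation}
where $\bn$ is the outer unit normal to $\Gamma$. A \emph{global solution} is a solution of \eqref{eq:L} such that, for every $T<\infty$,
\[
\bu\in H^1(0,T;H^1)\cap L_2(0,T;H^3),\qquad\inf_{\Omega\times(0,T)}J>0 .
\]
Let $\CV$ be the space of vector fields with $\|\vp\|_\CV=\|\nabla\vp\|_2+\|\vp\|_6<\infty$. The $H^1$ fields of bounded support are dense in $\CV$, and $L_{6/5}\subset\CV'$. We measure the data by
\[
\CI_0=\|\rho_0-\rho_e\|_{H^2\cap L_{6/5}}+\|\bv_0\|_{H^2}+\|\bv_0\|_{\CV'},
\]
and we call them \emph{compatible} if $\big(\bS(\nabla\bv_0)-P(\rho_0)\bI\big)\bn=-P(\rho_e)\bn$ on $\Gamma$.

\begin{dfn}\label{def:stable}
The rest state in $\Omega$ is \emph{stable} if there are $\ep_0,C_0>0$ such that all compatible data with $\CI_0\le\ep_0$ have a global solution satisfying
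\begin{equation}\label{es:stable}
\sup_{t>0}\|\nabla\bw(t)\|_\infty+\sup_{T>0}\Big(\frac1T\int_0^T\|\nabla\bw(t)\|_2^2\,dt\Big)^{1/2}\le C_0\CI_0 .
\end{equation}
\end{dfn}

\begin{thm}\label{thm:main}
Let $\Omega$ be an unbounded uniform $C^3$ domain in $\BR^3$. The rest state in $\Omega$ is stable if and only if there is a constant $C$ such that
\begin{equation}\tag{KS}\label{KS}
\|\nabla\bv\|_2+\|\bv\|_6\le C\|\bD(\bv)\|_2\qquad\text{for all }\bv\in H^1(\Omega)^3 .
\end{equation}
If \eqref{KS} holds and the data are compatible with $\CI_0$ small, then the global solution is unique and has the following properties.
\begin{enumerate}
\item[\rm(1)] $X(\cdot,t)$ is injective on $\overline\Omega$ for all $t$, and
\[
\sup_{t>0}\big(\|(\eta-\rho_e,\bu)\|_{H^2}+\|(\bw,\nabla\bw)\|_{\infty}\big)+\|(\nabla\eta,\pd_t\bu)\|_{L_2(\BR_+;H^1)}+\|\nabla\bu\|_{L_2(\BR_+;H^2)}\le C\CI_0 .
\]
\item[\rm(2)] $\|(\eta-\rho_e,\bu)(t)\|_2\le C\CI_0(1+t)^{-1/4}$.
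\item[\rm(3)] As $t\to\infty$, $\bw(t)$ converges in $H^1_\infty(\Omega)$ to a limit $\bw_\infty$, and $\|\bw_\infty-\bw_*\|_6+\|\nabla(\bw_\infty-\bw_*)\|_{H^2}\le C\CI_0^2$. Here $(\pi_*,\bw_*)\in L_2\times\CV$ is the weak solution of
\[
-\DV\big(\bS(\nabla\bw_*)-\pi_*\bI\big)=\rho_e\bv_0,\qquad\dv\bw_*=\frac{\rho_0-\rho_e}{\rho_e},\qquad\big(\bS(\nabla\bw_*)-\pi_*\bI\big)\bn|_\Gamma=0 .
\]
\end{enumerate}
\end{thm}

Condition \eqref{KS} is static and can often be checked directly.

\begin{cor}\label{cor:ex}
Let $\Omega$ be an unbounded uniform $C^3$ domain. The rest state is stable in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\Omega$ is an increasing union of bounded John domains with a common John constant. This includes exterior domains, the half-space, and $\{x_3>h(x_1,x_2)\}$ with an arbitrary Lipschitz constant of $h$.
\item[\rm(b)] $\Omega$ is a finite union of domains satisfying \eqref{KS}, for instance two half-spaces joined through an aperture.
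\item[\rm(c)] $\Omega$ is obtained from a domain $\Omega'$ satisfying \eqref{KS} by removing finitely or infinitely many closed balls of radii at least $1$, whose doubles are disjoint and lie in $\Omega'$.
\end{enumerate}
It is not stable if $\inf\{R^{-3}|\Omega\cap B_R(x)|:x\in\Omega,\ R>0\}=0$. This is the case for a slab, a cylinder and the inside of a paraboloid.
\end{cor}

\begin{Rmk}
We add some comments on the scope of Theorem \ref{thm:main}.
\begin{enumerate}
\item The surface need not be close to a plane or a sphere, nor have any limiting form at infinity. Small compatible data in $H^2\cap L_1$, or in $H^2\cap L_{6/5}$, are always admitted.
\item The time exponent is $p=2$, whereas \cite{SZ} needs $p>2$. On the other hand, \cite{SZ} works with fewer space derivatives, in $L_q$ spaces, and obtains faster decay in exterior domains. Neither class of data contains the other. We do not claim that the rate in (2) is optimal.
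\item When \eqref{KS} fails we prove that \eqref{es:stable} fails. We do not prove that solutions break down. For a slab, already the $L_\infty$ part of \eqref{es:stable} is false; see the end of Section \ref{sec:nec}.
\end{enumerate}
\end{Rmk}

\subsection{Reformulation of \eqref{eq:L} and main idea}
Dividing the density by $\rho_e$ and rescaling time, we assume from now on that $\rho_e=P'(\rho_e)=1$. Since $\pd_tJ=J\tr(\nabla\bu\,\bA^{-1})$, we may treat $q$ as an independent unknown. Then $U=(q,\bu)$ solves
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\pd_tq+\dv\bu=f,\\
&(\rho_0\pd_t\bu,\vp)+a(\bu,\vp)-(q,\dv\vp)=(\bG,\nabla\vp)\quad\text{for all }\vp\in H^1,\\
&U|_{t=0}=(q_0,\bv_0),
\end{aligned}\right.
\end{equation}
where $a(\bu,\vp)=(\bS(\nabla\bu),\nabla\vp)$, $q_0=P(\rho_0)-P(1)$, and
\begin{equation}\label{def:fG}
\begin{aligned}
f&=\dv\bu-\eta P'(\eta)\tr(\nabla\bu\,\bA^{-1})=\Phi_1(\rho_0-1,\nabla\bw)\nabla\bu,\\
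\bG&=\bS(\nabla\bu)-q\bI-\bT=\Phi_2(\nabla\bw)\nabla\bu+\Phi_3(\nabla\bw)q .
\end{aligned}
\end{equation}
The tensors $\Phi_i$ are smooth near the origin and vanish there.

The task is to keep $\nabla\bw$ small. This is usually done by proving that $\int_0^\infty\|\nabla\bu\|_\infty\,dt$ is small. In a general domain we have no decay estimate strong enough for that, because long sound waves are weakly damped. These waves oscillate, however, so they move the particles very little.

We therefore decompose the solution with respect to the \emph{time} frequency. At frequency $2^k\ll1$ we subtract the solution of the stationary Stokes problem with the same forcing. The energy method bounds the remainder, in $L_2$ in time, by $2^{k/2}$, which just fails to give a bounded displacement. But \eqref{KS} implies a Hardy inequality, and a weighted form of Widman's hole filling argument \cite{Wid} then gains a positive power of $2^k$ in the uniform norm (Lemma \ref{lem:gain}). Consequently $\nabla\bu$ is the sum of an integrable function of time and a series of oscillating ones. This class is preserved by the products in \eqref{def:fG} (Lemma \ref{lem:time}). That step is an elementary relative of Young's integral \cite{You} and of the spaces $U^2$, $V^2$ used by Koch and Tataru \cite{KT}.

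Sections \ref{sec:stat}--\ref{sec:nonlin} prove the sufficiency of \eqref{KS}, Section \ref{sec:nec} its necessity, and Section \ref{sec:ex} the corollary.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega,\mu,\nu,P$, and $\|\cdot\|_{L_rY}$ for the norm of $L_r(I;Y)$ when the time interval $I$ is clear. The form $a$ is symmetric, and $a(\bv,\bv)$ is comparable to $\|\bD(\bv)\|_2^2$.

Fix a small $r_1\in(0,1/2)$. Cover $\overline\Omega$ by balls $B_j$ with centres $x_j$, such that the doubled balls $2B_j$ have bounded overlap. Each $B_j$ either has radius $r_1$ and $x_j\in\Gamma$, or has radius $r_1/8$ and $2B_j\subset\Omega$. The \emph{cells} $\Omega_j=\Omega\cap B_j$ and $\Omega_j^*=\Omega\cap2B_j$ are star-shaped with respect to balls of a fixed radius. So the Sobolev, Poincar\'e and Korn inequalities hold on them with uniform constants. In particular, whether or not \eqref{KS} holds,
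\begin{equation}\label{es:korn2}
\|\bv\|_\CV\lesssim\|\bv\|_{H^1}\lesssim\|\bD(\bv)\|_2+\|\bv\|_2 .
\end{equation}
Also $|\Omega|=\infty$. For $1\le r\le\infty$, let $\CH_r$ be the space normed by
\[
\|b\|_{\CH_r}=\big\|\big(\|b\|_{H^2(\Omega_j)}\big)_j\big\|_{\ell_r}.
\]
Then $\CH_2=H^2$, $\CH_r\subset L_r\cap L_\infty$, and $\CH_r\subset\CH_s$ for $r\le s$. Since $H^2(\Omega_j)$ is an algebra,
\begin{equation}\label{es:holder}
\|bc\|_{\CH_r}\lesssim\|b\|_{\CH_{s}}\|c\|_{\CH_{s'}}\quad\text{if }\ \tfrac1r\le\tfrac1{s}+\tfrac1{s'},\qquad
\|b\|_{\CH_6}\lesssim\|b\|_{L_2+L_6}+\|\nabla b\|_{H^1}.
\end{equation}

\section{Linear theory on the stationary model}\label{sec:stat}
In Sections \ref{sec:stat}--\ref{sec:nonlin} we assume \eqref{KS}. By density it holds on $\CV$. We begin with the problem
\begin{equation}\label{eq:St}
\dv\bv=h,\qquad a(\bv,\vp)-(\pi,\dv\vp)=\ell(\vp)\quad\text{for all $\vp\in H^1$ of bounded support}.
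\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[\rm(1)] $\big\||x-x_0|^{-1}\bv\big\|_2\lesssim\|\nabla\bv\|_2$ for all $\bv\in\CV$ and $x_0\in\BR^3$.
\item[\rm(2)] For $h\in L_2$ and $\ell\in\CV'$, problem \eqref{eq:St} has a unique solution $(\pi,\bv)\in L_2\times\CV$, and $\|\pi\|_2+\|\bv\|_\CV\lesssim\|h\|_2+\|\ell\|_{\CV'}$.
\item[\rm(3)] Let $\pi\in L_2+L_6$, $\ell\in\CV'$ and $\bg\in L_2$. Suppose that $-(\pi,\dv\vp)=\ell(\vp)+(\bg,\vp)$ for all $\vp\in C_0^\infty(\BR^3)^3$. Then $\pi=\pi_1+\pi_2$ with
\[
\|\pi_1\|_2\lesssim\|\ell\|_{\CV'},\qquad\|\pi_2\|_6\lesssim\|\bg\|_2,\qquad\|\pi_2\|_\infty\lesssim\|\bg\|_2^{1/2}\|\bg\|_6^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use Maz'ya's truncation method (see \cite{Haj}). We may assume $\bv\in H^1$. Let $E_k=\{|\bv|>2^k\}$. By \eqref{KS}, $\|\psi\|_6\lesssim\|\nabla\psi\|_2$ for scalar $\psi\in H^1$. The choice $\psi=\min\{(|\bv|-2^{k-1})_+,2^{k-1}\}$ gives
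\[
4^k|E_k|^{1/3}\lesssim\int_{E_{k-1}\setminus E_k}|\nabla\bv|^2\,dx .
\]
As $\int_E|x-x_0|^{-2}dx\lesssim|E|^{1/3}$ for every set $E$, summation over $k\in\mathbb Z$ proves (1).

(2) The field $\nabla\Delta^{-1}(1_\Omega h)$, computed in $\BR^3$, has divergence $h$ in $\Omega$ and $\CV$-norm at most $C\|h\|_2$. Hence $\dv:\CV\to L_2$ is onto. The form $a$ is coercive on $\CV$ by \eqref{KS}. The Lax--Milgram lemma on the kernel of $\dv$ gives $\bv$, and the closed range theorem gives $\pi$.

(3) The hypothesis says that $\nabla(1_\Omega\pi)=\ell+1_\Omega\bg$ in $\BR^3$, where $\ell$ is the divergence of a tensor with $L_2(\BR^3)$ norm at most $C\|\ell\|_{\CV'}$. Put $\pi_1=\Delta^{-1}\dv\ell$ and $\pi_2=\Delta^{-1}\dv(1_\Omega\bg)$. The bounds in $L_2$ and $L_6$ follow from Plancherel's theorem and Sobolev's inequality. Moreover $|\pi_2|\lesssim|x|^{-2}*|1_\Omega\bg|\lesssim r^{1/2}\|\bg\|_6+r^{-1/2}\|\bg\|_2$ for every $r>0$, which gives the last bound. Finally $1_\Omega\pi-\pi_1-\pi_2$ is harmonic and lies in $L_2(\BR^3)+L_6(\BR^3)$, so it vanishes.
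\end{proof}

The next lemma is local and does not use \eqref{KS}. Its proof is given in Subsection \ref{ss:reg}.

\begin{lem}\label{lem:reg}
Let $\operatorname{Re}\lambda\ge0$. Let $(q,\bu)\in L_2(\Omega_j^*)\times H^1(\Omega_j^*)$ satisfy $\lambda q+\dv\bu=f$ in $\Omega_j^*$ and
\[
a(\bu,\vp)-(q,\dv\vp)=(\bg,\vp)+(\bG,\nabla\vp)\quad\text{for all }\vp\in C_0^\infty(2B_j)^3 .
\]
Then, uniformly in $\lambda$ and $j$,
\[
\|\nabla q\|_{H^1(\Omega_j)}+\|\nabla\bu\|_{H^2(\Omega_j)}\lesssim N:=\|(f,\bG)\|_{H^2(\Omega_j^*)}+\|\bg\|_{H^1(\Omega_j^*)}+\|\nabla\bu\|_{L_2(\Omega_j^*)}.
\]
\end{lem}

If the equations hold on every cell, we may sum the squares and get
\begin{equation}\label{es:reg}
\|\nabla q\|_{H^1}+\|\nabla\bu\|_{H^2}\lesssim\|(f,\bG)\|_{H^2}+\|\bg\|_{H^1}+\|\nabla\bu\|_2 .
\end{equation}
For pairs $U=(q,\bu)$ we introduce three Banach spaces, with norms
\begin{gather*}
\|U\|_{\CY_0}=\|(q,\bu)\|_6+\|\nabla q\|_{H^1}+\|\nabla\bu\|_{H^2},\\
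\|U\|_{\CY}=\|(q,\bu)\|_{\CH_{12}}+\|\nabla\bu\|_{\CH_{12/5}},\qquad
\|U\|_{\CY_\infty}=\|(q,\bu,\nabla\bu)\|_{\CH_\infty}.
\end{gather*}
By \eqref{es:holder} and H\"older's inequality for sequences,
\begin{equation}\label{es:interp}
\|U\|_{\CH_6}\lesssim\|U\|_{\CY_0},\qquad\|U\|_\CY\lesssim\|U\|_{\CY_0}^{5/6}\|U\|_{\CY_\infty}^{1/6}\lesssim\|U\|_{\CY_0}.
\end{equation}
The forcing terms will be triples
\[
F=(f,\bg,\bG)\in\CF:=(H^2\cap L_{6/5})\times(H^1\cap\CV')\times H^2 .
\]
Let $\CK F$ be the solution $(\pi,\bv)\in L_2\times\CV$ of \eqref{eq:St} with $h=f$ and $\ell(\vp)=(\bg,\vp)+(\bG,\nabla\vp)$. By Lemma \ref{lem:basic} and \eqref{es:reg}, the operator $\CK:\CF\to\CY_0$ is bounded.

\subsection{Bound in the uniform norm}
The following estimate is the source of the gain at low frequencies.

\begin{lem}\label{lem:gain}
There is $\beta\in(0,1)$ with the following property. Let $(\pi,\bv)\in\CY_0$ solve \eqref{eq:St} with $h\in\CH_6$ and $\ell=(\bg,\cdot)$, where $\bg\in L_2\cap\CH_6$. Then for all $R\ge1$,
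\[
\|(\pi,\bv)\|_{\CY_\infty}\lesssim R^{-\beta}\big(\|\nabla\bv\|_2+\|\bg\|_2\big)+R^3\|(h,\bg)\|_{\CH_6}.
\]
\end{lem}

\begin{proof}
Fix $j$, and let $B=\Omega\cap B_{2R}(x_j)$ and $d=\max\{1,|x-x_j|\}$. For $\beta\in(0,1)$ put
\[
\omega=\big(d^{-\beta}-(2R)^{-\beta}\big)_+,\qquad\wt\omega=\omega+(2R)^{-\beta}1_B,
\]
so that $|\nabla\omega|\le\beta\wt\omega/d$. For a weight $\zeta$ write $Q(\zeta)=\|\zeta(|\nabla\bv|+|\pi|+|\bv|/d)\|_2$.

Testing \eqref{eq:St} with $\omega\vp$, we see that $(\omega\pi,\omega\bv)\in L_2\times\CV$ solves \eqref{eq:St} with the data $\wt h=\omega h+\nabla\omega\cdot\bv$ and
\[
\wt\ell(\vp)=(\omega\bg,\vp)+\big(\bS(\bv\otimes\nabla\omega),\nabla\vp\big)-\big(\bS(\nabla\bv)-\pi\bI,\vp\otimes\nabla\omega\big).
\]
Applying Lemma \ref{lem:basic}(1) to $\vp$ in the last term, we find
\[
\|\wt h\|_2+\|\wt\ell\|_{\CV'}\lesssim\|h\|_{L_2(B)}+\|\bg\|_{L_{6/5}(B)}+\beta Q(\wt\omega).
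\]
Now apply Lemma \ref{lem:basic}(2), and then Lemma \ref{lem:basic}(1) to $\omega\bv$. This gives
\[
Q(\omega)\le CR^2\|(h,\bg)\|_6+C\beta Q(\omega)+CR^{-\beta}Q(1_B),
\]
with $C$ independent of $\beta$, $R$ and $j$. We fix $\beta$ with $C\beta\le1/2$ and absorb the second term. By Lemma \ref{lem:basic}(1) and (3),
\[
Q(1_B)\lesssim\|\nabla\bv\|_2+R^{3/2}\|\bg\|_2^{1/2}\|\bg\|_6^{1/2}\lesssim\|\nabla\bv\|_2+\|\bg\|_2+R^3\|\bg\|_6 .
\]
On $\Omega_j^*$ we have $d=1$ and $\omega\ge1-2^{-\beta}$. Hence $\|\pi\|_{L_2(\Omega_j^*)}+\|\bv\|_{H^1(\Omega_j^*)}$ obeys the asserted bound. Lemma \ref{lem:reg} with $\lambda=0$ controls the higher derivatives on $\Omega_j$, and we take the supremum over $j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reg}}\label{ss:reg}
We use tangential differences and then eliminate the normal derivatives as in \cite{MN83}, keeping track of $\lambda$.

\emph{Step 1: lower order terms.} After subtracting a constant from $\bu$, we have $\|\bu\|_{H^1(\Omega_j^*)}\lesssim N$. Each function of mean zero in $L_2(2B_j)$ is the divergence of a field in $H^1_0(2B_j)$, with control of the norm \cite[Chapter III]{Gal}. If $x_j\in\Gamma$, then $2B_j\setminus\Omega$ has measure bounded from below, so $q$ has a controlled extension of mean zero to $2B_j$. Testing with the corresponding field gives $\|q\|_{L_2(\Omega_j^*)}\lesssim N$. For an interior cell the same argument bounds $q-c$, where $c$ is the mean of $q$. Since $|\lambda c|\lesssim N$ by the first equation, we may replace $(q,f)$ by $(q-c,f-\lambda c)$. So in both cases we can assume $\|q\|_{L_2(\Omega_j^*)}\lesssim N$.

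\emph{Step 2: energy estimate.} Let $(\wt q,\wt\bu)\in L_2\times H^1$ be supported in $2B_j$. Suppose that $\lambda\wt q+\dv\wt\bu=\wt f$, and that $a(\wt\bu,\vp)-(\wt q,\dv\vp)=\wt\ell(\vp)$ on $H^1$. Testing with $\wt q$ and $\wt\bu$ gives
\[
a(\wt\bu,\wt\bu)+\operatorname{Re}\lambda\,\|\wt q\|_2^2\le|\wt\ell(\wt\bu)|+|(\wt f,\wt q)| .
\]
Testing with a cut-off of $\nabla\Delta^{-1}(1_\Omega\wt q)$ gives $\|\wt q\|_2\lesssim\|\nabla\wt\bu\|_2+\|\wt\ell\|_{(H^1)'}$. By \eqref{es:korn2} we obtain, uniformly in $\lambda$,
\begin{equation}\label{es:base}
\|\wt q\|_2+\|\wt\bu\|_{H^1}\lesssim\|\wt f\|_2+\|\wt\ell\|_{(H^1)'}+\|\wt\bu\|_2 .
\end{equation}

\emph{Step 3: derivatives.} We treat a boundary cell. In an interior cell all directions are tangential. The change of variables $x_3\mapsto x_3-h(x_1,x_2)$ has Jacobian one. It turns $\nabla$ into $\nabla'+\bm\pd_3$, where $\nabla'=(\pd_1,\pd_2,0)$ and $\bm=(-\pd_1h,-\pd_2h,1)\in C^2$.

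Apply \eqref{es:base} to tangential difference quotients of $(\zeta q,\zeta\bu)$, with a cut-off function $\zeta$. The commutators do not contain $\lambda$, and they are bounded by $\|q\|_{L_2(\Omega_j^*)}+\|\bu\|_{H^1(\Omega_j^*)}$. Thus $\nabla'q$ and $\nabla'\nabla\bu$ are bounded by $CN$ in $L_2$ on a smaller cell. Next, the equations give, in the sense of distributions,
\[
-\big(\mu|\bm|^2\bI+\nu\,\bm\otimes\bm\big)\pd_3^2\bu+\bm\,\pd_3q=R_1,\qquad\lambda\pd_3q+\bm\cdot\pd_3^2\bu=R_2 .
\]
Here $R_1$ and $R_2$ are linear in $\bg,\nabla\bG,\nabla f,\nabla'q,\nabla'\nabla\bu,\nabla\bu$, with $C^1$ coefficients independent of $\lambda$. It follows that
\[
\big(1+(\mu+\nu)\lambda\big)\pd_3q=|\bm|^{-2}\bm\cdot R_1+(\mu+\nu)R_2 .
\]
The factor on the left has modulus at least one. So $\pd_3q$ is bounded in $L_2$, and then so is $\pd_3^2\bu$ by the first relation. We have bounded $(q,\bu)$ in $H^1\times H^2$ on a smaller cell, using only $f,\bG\in H^1$ and $\bg\in L_2$.

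Since $\bm\in C^2$, each tangential derivative of $(q,\bu)$ now solves a system of the same form, with data bounded by $CN$ in these spaces. So $(\nabla'q,\nabla'\bu)$ is bounded in $H^1\times H^2$. Then $R_1$ and $R_2$ are bounded in $H^1$, and the same relations bound $\pd_3q$ and $\pd_3^2\bu$ in $H^1$. \qed

\section{Some auxiliary spaces in time}\label{sec:time}
Fix an even function $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $S_k$ be the convolution in time with Fourier symbol $\chi(2^{-k}\tau)$, and let $\Delta_k=S_k-S_{k-1}$. Let $\kappa$ be the bounded, rapidly decreasing function whose derivative is the Dirac mass $\delta$ minus the kernel of $S_{-1}$. For $\kappa_k(t)=\kappa(2^kt)$ we have
\begin{equation}\label{eq:kappa}
\kappa_k*\pd_t=1-S_{k-1},\qquad\|\kappa_k\|_{L_1(\BR)}\lesssim2^{-k},\qquad\|\kappa_k\|_{L_2(\BR)}\lesssim2^{-k/2}.
\end{equation}

Let $Y$ be a Banach space. A \emph{$k$-atom} is a function in $L_2(\BR;Y)$ whose Fourier transform vanishes on $(-2^k,2^k)$. We define $\BD(Y)$ as the set of all sums
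\[
z=z_*+\sum_{k\le0}z_k,\qquad z_*\in L_1(\BR;Y)\cap L_2(\BR;Y),\quad z_k\text{ a $k$-atom},
\]
for which
\[
\|z_*\|_{L_1Y}+\|z_*\|_{L_2Y}+\sum_{k\le0}2^{-k/2}\|z_k\|_{L_2Y}<\infty .
\]
With the infimum of this quantity as norm, $\BD(Y)$ is a Banach space embedded in $L_2(\BR;Y)$. We also define $\BM(Y)$ by the norm
\[
\|b\|_{\BM(Y)}=\|b\|_{L_\infty Y}+\sup_{s>0}s^{-1/2}\|b(\cdot+s)-b\|_{L_2Y}.
\]

\begin{lem}\label{lem:time}
\begin{enumerate}
\item[\rm(1)] $S_0$ is bounded on $\BD(Y)$, and $\|S_kz\|_{L_2Y}\lesssim2^{k/2}\|z\|_{\BD(Y)}$ for $k\le0$.
\item[\rm(2)] For $z\in\BD(Y)$ the improper integral $Z(t)=\int_{-\infty}^tz\,ds$ exists, and $\|Z\|_{\BM(Y)}\lesssim\|z\|_{\BD(Y)}$. As $t\to\infty$, $Z(t)$ tends to $\int_\BR z:=\int_\BR z_*\,dt$.
\item[\rm(3)] A bounded product $Y_1\times Y_2\to Y_3$ induces a bounded product $\BM(Y_1)\times\BD(Y_2)\to\BD(Y_3)$.
\item[\rm(4)] If $\Phi$ is smooth near $0$ and $b,c$ are small in $\BM(\CH_r)$, then $\|\Phi(b)-\Phi(c)\|_{\BM(\CH_r)}\lesssim\|b-c\|_{\BM(\CH_r)}$.
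\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $S_0$ preserves $L_1$, $L_2$ and atoms. Further, $\|S_kz_*\|_{L_2Y}\lesssim2^{k/2}\|z_*\|_{L_1Y}$ by Young's inequality, and $S_kz_l=0$ for $l>k$.

(2) The primitive of $z_*$ is bounded by $\|z_*\|_{L_1Y}$. Its increment is $1_{(-s,0)}*z_*$, which has $L_2$ norm at most $s^{1/2}\|z_*\|_{L_1Y}$. By \eqref{eq:kappa}, $Z_k=\kappa_k*z_k$ is a primitive of $z_k$. It tends to zero at $\pm\infty$, and
\begin{equation}\label{es:incr}
\|Z_k\|_{L_\infty Y}\lesssim2^{-k/2}\|z_k\|_{L_2Y},\qquad\|Z_k(\cdot+s)-Z_k\|_{L_2Y}\lesssim\min\{s,2^{-k}\}\|z_k\|_{L_2Y}.
\end{equation}
Since $\min\{s,2^{-k}\}\le s^{1/2}2^{-k/2}$, the series $\sum Z_k$ converges in $\BM(Y)$.

(3) Let $b\in\BM(Y_1)$. The product $bz_*$ lies in $L_1\cap L_2$. For the atoms we write
\[
bz_k=(S_{k-2}b)z_k+(b-S_{k-2}b)z_k .
\]
The first term is a $(k-1)$-atom with $L_2$ norm at most $C\|b\|_{L_\infty Y_1}\|z_k\|_{L_2Y_2}$. The second term obeys the same $L_2$ bound. Averaging the increments of $b$ against the kernel of $S_{k-2}$ gives $\|b-S_{k-2}b\|_{L_2Y_1}\lesssim2^{-k/2}\|b\|_{\BM(Y_1)}$. So the second term has $L_1$ norm at most $C2^{-k/2}\|b\|_{\BM(Y_1)}\|z_k\|_{L_2Y_2}$. Summation over $k\le0$ proves (3).

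(4) On each cell, composition with $\Phi'$ is Lipschitz on a small ball of $H^2(\Omega_j)$. Hence $b\mapsto\Phi'(b)-\Phi'(0)$ is Lipschitz near $0$ in $\CH_r$, and it maps a small ball of $\BM(\CH_r)$ into a bounded set. Since $\BM(\CH_r)$ is an algebra, the claim follows from $\Phi(b)-\Phi(c)=\int_0^1\Phi'(c+s(b-c))\,ds\,(b-c)$.
\end{proof}

\section{Estimates of the linearized system}\label{sec:lin}
In this section $f$ and $\bG$ in \eqref{eq:lin} are given. Functions on $\BR_+$ are extended by zero to $t<0$. Let $\BX$ be the Banach space of pairs $U=(q,\bu)$ on $\BR_+$ with norm
\[
\|U\|_\BX=\|U\|_{L_\infty L_2}+\|U\|_{L_2\CY_0}+\|\pd_tq\|_{L_2(\BR_+;H^2)}+\|\pd_t\bu\|_{L_2(\BR_+;H^1)}+\|U\|_{\BD(\CY)} .
\]
For the right-hand sides we set
\[
[f,\bG]=\|f\|_{\BD(H^2\cap L_{6/5})}+\|\bG\|_{\BD(H^2)}+\|\pd_t\bG\|_{L_2(\BR_+;L_2)}.
\]

\begin{thm}\label{thm:lin}
Let $\rho_0\ge1/2$ and $\|\rho_0-1\|_{H^2}\le1$. Assume that
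\[
M=\|q_0\|_{H^2\cap L_{6/5}}+\|\bv_0\|_{H^2}+\|\rho_0\bv_0\|_{\CV'}+[f,\bG]<\infty,
\]
that $\bG|_{t=0}=0$, and that $(\bS(\nabla\bv_0)-q_0\bI)\bn=0$ on $\Gamma$. Then \eqref{eq:lin} has a unique solution $U\in\BX$, and $\|U\|_\BX\lesssim M$. Moreover, for $\bw=\int_0^t\bu\,ds$ and all $T>0$,
\begin{gather}
\int_0^T\|\nabla\bw\|_2^2\,dt\lesssim M^2T,\qquad\int_0^T\|U\|_2^2\,dt\lesssim M^2T^{1/2},\label{es:mean}\\
\int_\BR U=\CK\Big(q_0+\int_\BR f,\ \rho_0\bv_0,\ \int_\BR\bG\Big).\label{eq:limit}
\end{gather}
\end{thm}

The proof occupies the three subsections below.

\subsection{Bound in the maximal $L_2$ regularity class}
After the substitution $q=q_0+\int_0^t(f-\dv\bu)\,ds$, problem \eqref{eq:lin} is a variational parabolic equation with a Volterra term. Lions' theorem \cite[Chapter 3]{LM} and a contraction on time intervals of fixed length give a unique solution with
\[
\bu\in L_2(0,T;H^1)\cap C([0,T];L_2),\qquad q\in H^1(0,T;L_2)
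\]
for all $T$. The functional $(q\bI+\bG,\nabla\cdot)$ then lies in $H^1(0,T;(H^1)')$. By the compatibility condition,
\[
\pd_t\bu|_{t=0}=\rho_0^{-1}\DV(\bS(\nabla\bv_0)-q_0\bI)\in L_2 .
\]
So the same theorem, applied to the differentiated equation, shows that $\pd_t\bu\in L_2(0,T;H^1)\cap C([0,T];L_2)$.

On $(0,T)$ put $A=\|\nabla\bu\|_{L_2L_2}$, $B=\|\pd_t\bu\|_{L_2L_2}$ and $E=\|U\|_{L_\infty L_2}$. Lemma \ref{lem:basic}(3) gives
\begin{equation}\label{es:q}
\|q\|_{L_2(L_2+L_6)}\lesssim M+A+B .
\end{equation}
We test \eqref{eq:lin} with $(q,\bu)$. Using \eqref{KS}, \eqref{es:q} and $f\in L_2(\BR_+;L_2\cap L_{6/5})$, we get
\[
E^2+A^2\lesssim M(M+A+B).
\]
Next, $\|\pd_tq\|_{L_2L_2}\lesssim M+A$. Testing the differentiated momentum equation with $\pd_t\bu$ therefore gives $\|\nabla\pd_t\bu\|_{L_2L_2}\lesssim M+A$, and hence $\|\nabla\bu\|_{L_\infty L_2}\lesssim M+A$. Finally, testing the momentum equation itself with $\pd_t\bu$ gives
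\[
\int_0^T(\rho_0\pd_t\bu,\pd_t\bu)\,dt=\Big[(q,\dv\bu)\Big]_0^T+\int_0^T\Big\{(\bG,\nabla\pd_t\bu)-a(\bu,\pd_t\bu)-(\pd_tq,\dv\bu)\Big\}dt .
\]
Thus $B\lesssim M+A+E$. Together these inequalities yield $A+B+E+\|\nabla\pd_t\bu\|_{L_2L_2}\lesssim M$, uniformly in $T$.

For the space derivatives put $\wt q=q-e^{-t}q_0$. Then $\wt q|_{t=0}=0$, and
\[
\pd_t\wt q+\dv\bu=f+e^{-t}q_0,\qquad a(\bu,\vp)-(\wt q,\dv\vp)=-(\rho_0\pd_t\bu,\vp)+(\bG+e^{-t}q_0\bI,\nabla\vp).
\]
Take the Laplace transform on the line $\operatorname{Re}\lambda=\gamma>0$, apply \eqref{es:reg} and Plancherel's theorem, and let $\gamma\to0$. We obtain $\|\nabla q\|_{L_2H^1}+\|\nabla\bu\|_{L_2H^2}\lesssim M$. With \eqref{es:q}, \eqref{es:holder}, \eqref{KS} and the first equation, this bounds the first four terms of $\|U\|_\BX$ by $CM$.

\subsection{Bound of the low frequencies}
On the whole time axis, $U$ solves the equations of \eqref{eq:lin} with the forcing triple
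\[
F=(f+\delta q_0,\ \delta\rho_0\bv_0,\ \bG).
\]
The second component of $F$ is a body force in the momentum equation. For $k\le0$ let $U_k=(q_k,\bu_k)=\Delta_kU$ and $F_k=(f_k,\bg_k,\bG_k)=\Delta_kF$. Then
\begin{equation}\label{eq:k}
\pd_tq_k+\dv\bu_k=f_k,\qquad(\rho_0\pd_t\bu_k,\vp)+a(\bu_k,\vp)-(q_k,\dv\vp)=(\bg_k,\vp)+(\bG_k,\nabla\vp).
\end{equation}
Lemma \ref{lem:time}(1) gives
\[
\|S_0F\|_{\BD(\CF)}\lesssim M,\qquad\|F_k\|_{L_2\CF}\lesssim m_k:=2^{k/2}M .
\]
We claim that
\begin{equation}\label{es:Uk}
\|U_k\|_{L_\infty L_2}+\|\pd_tU_k\|_{L_2L_2}+\|U_k\|_{L_2\CY_0}\lesssim m_k .
\end{equation}

By the previous subsection $\pd_tU_k\in L_2(\BR;L_2)$. By \eqref{eq:kappa}, $U_k$ and all its time derivatives then lie in $L_2(\BR;L_2\times H^1)$, which justifies the computations below. Let $A$, $B$, $E$ now denote the same norms as before, for $U_k$ on $\BR$. Again $\|q_k\|_{L_2(L_2+L_6)}\lesssim m_k+A+B$, and testing \eqref{eq:k} with $U_k$ gives
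\[
E^2+A^2\lesssim m_k(m_k+A+B).
\]
Next we test with $\pd_t\bu_k$ and integrate over $\BR$. The viscous term drops out, and the pressure term equals $\int(\pd_tq_k,\dv\bu_k)\,dt$. Moreover $\|\pd_t\bu_k\|_{L_2\CV}\lesssim2^kA$ by Bernstein's inequality and \eqref{KS}. Hence $B^2\lesssim(m_k+A)A$, and so $A+B+E\lesssim m_k$. Finally we apply \eqref{es:reg} with $\lambda=i\tau$ to the Fourier transform of \eqref{eq:k}, moving $\rho_0\pd_t\bu_k$ to the right-hand side. Plancherel's theorem and \eqref{es:holder} complete the proof of \eqref{es:Uk}.

Now put $U_k'=U_k-\CK F_k$, so that $\|U_k'\|_{L_2\CY_0}\lesssim m_k$. At each fixed time, $U_k'$ solves \eqref{eq:St} with $h=-\pd_tq_k$ and $\ell=(\bg,\cdot)$, where $\bg=-\rho_0\pd_t\bu_k$. By \eqref{es:Uk}, \eqref{es:interp} and Bernstein's inequality,
\[
\|\bg\|_{L_2L_2}\lesssim m_k,\qquad\|(h,\bg)\|_{L_2\CH_6}\lesssim2^km_k .
\]
We apply Lemma \ref{lem:gain} with $R=2^{-k/4}$ and take the $L_2$ norm in time. This gives $\|U_k'\|_{L_2\CY_\infty}\lesssim2^{\beta k/4}m_k$. By \eqref{es:interp},
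\begin{equation}\label{es:key}
2^{-k/2}\|U_k'\|_{L_2\CY}\lesssim2^{\beta k/24}M .
\end{equation}

\subsection{Summation}
As $k\to-\infty$, we have $S_kU\to0$ in $L_2(\BR;\CY_0)$ and $S_kF\to0$ in $L_2(\BR;\CF)$. Therefore
\[
U=\CK S_0F+(1-S_0)U+\sum_{k\le0}U_k' .
\]
The first term is bounded by $CM$ in $\BD(\CY)$. The second is a $0$-atom of norm at most $CM$. Each $U_k'$ is a $(k-1)$-atom, and \eqref{es:key} is summable. Thus $\|U\|_{\BD(\CY)}\lesssim M$. Atoms have integral zero and $S_0$ preserves integrals, so \eqref{eq:limit} follows.

It remains to prove \eqref{es:mean}. We apply \eqref{es:incr} to each term of $\nabla\bu=(1-S_0)\nabla\bu+\sum_{k\le0}\nabla\bu_k$, and use \eqref{es:Uk}:
\[
\|\nabla\bw(\cdot+T)-\nabla\bw\|_{L_2(\BR;L_2)}\lesssim M\sum_{k\le0}\min\{T,2^{-k}\}2^{k/2}\lesssim MT^{1/2}.
\]
Since $\bw=0$ for $t<0$, restricting to $-T<t<0$ gives the first estimate.

The second estimate is clear for $T\le1$. By \eqref{eq:kappa} and \eqref{es:Uk},
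\[
\|(1-S_0)U\|_{L_2L_2}=\|\kappa_1*\pd_tU\|_{L_2L_2}\lesssim M,\qquad\|U_l\|_{L_2L_2}\lesssim2^{-l/2}M .
\]
We use these bounds for $l>k$, and the bound $\|U_l\|_{L_\infty L_2}\lesssim2^{l/2}M$ for $l\le k$. This gives $\int_0^T\|U\|_2^2\,dt\lesssim M^2(2^{-k}+2^kT)$ for every $k\le0$. For $T\ge1$ we choose $2^k$ comparable to $T^{-1/2}$. Theorem \ref{thm:lin} is proved. \qed

\section{The solution of the nonlinear problem}\label{sec:nonlin}
\subsection{Bound of $f$ and $\bG$}
For $U\in\BX$ let $f(U)$ and $\bG(U)$ be given by \eqref{def:fG}, with $\bw=\int_0^t\bu\,ds$ and $\eta=\rho_0/J$.

\begin{lem}\label{lem:nonlin}
If $\sigma=\CI_0+\|U\|_\BX+\|U'\|_\BX$ is small, then $\bG(U)|_{t=0}=0$ and
\[
[f(U)-f(U'),\,\bG(U)-\bG(U')]\lesssim\sigma\|U-U'\|_\BX .
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:time}(2) gives $\|\nabla\bw\|_{\BM(\CH_{12/5})}\lesssim\|U\|_\BX$. The time independent function $\rho_0-1$ has norm at most $C\CI_0$ in the same space. By Lemma \ref{lem:time}(4), the coefficients $\Phi_i$ in \eqref{def:fG} are bounded by $C\sigma$ in $\BM(\CH_{12/5})$, and their differences by $C\|U-U'\|_\BX$. By \eqref{es:holder},
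\[
\CH_{12/5}\cdot\CH_{12/5}\subset\CH_{6/5}\subset H^2\cap L_{6/5},\qquad\CH_{12/5}\cdot\CH_{12}\subset H^2 .
\]
As $\nabla\bu\in\BD(\CH_{12/5})$ and $(\nabla\bu,q)\in\BD(\CH_{12})$, Lemma \ref{lem:time}(3) gives the required bounds in the two $\BD$ norms.

Next, since $\pd_t\nabla\bw=\nabla\bu$,
\[
\|\pd_t\bG(U)\|_{L_2L_2}\lesssim\|\nabla\bw\|_{L_\infty L_\infty}\|\pd_t(\nabla\bu,q)\|_{L_2L_2}+\|\nabla\bu\|_{L_\infty L_2}\|(\nabla\bu,q)\|_{L_2L_\infty}.
\]
Each of the four factors is bounded by $C\|U\|_\BX$. For $\pd_t(\bG(U)-\bG(U'))$ we get the same products with one factor replaced by a difference, and one further term bounded by $C\sigma^2\|\nabla(\bw-\bw')\|_{L_\infty L_\infty}$. Finally, $\bG(U)|_{t=0}=0$ because $\bw|_{t=0}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} under \eqref{KS}}
\emph{Existence.} For small $\CI_0$ we have
\begin{equation}\label{es:data}
\|q_0-(\rho_0-1)\|_{H^2\cap L_{6/5}}+\|(\rho_0-1)\bv_0\|_{H^1\cap L_{6/5}}\lesssim\CI_0^2 .
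\end{equation}
Map $U\in\BX$ to the solution of \eqref{eq:lin} with right-hand sides $f(U)$ and $\bG(U)$. Since $f(0)=0$ and $\bG(0)=0$, Theorem \ref{thm:lin} and Lemma \ref{lem:nonlin} show that this map is a contraction of a ball of radius $C\CI_0$ in $\BX$. Its fixed point satisfies
\begin{equation}\label{es:fixed}
\|U\|_\BX\lesssim\CI_0,\qquad[f(U),\bG(U)]\lesssim\CI_0^2 .
\end{equation}
The functions $q$ and $P(\eta)-P(1)$ have the same initial value and the same time derivative, so they coincide. Hence $\bu$ is a global solution of \eqref{eq:L}. Lemma \ref{lem:time}(2) gives $\|(\bw,\nabla\bw)\|_{L_\infty L_\infty}\lesssim\CI_0$. Together with \eqref{es:mean}, this proves \eqref{es:stable}.

\emph{Properties (1) and (3).} The bounds in (1) follow from \eqref{es:fixed}, from the embedding
\[
L_2(\BR_+;H^2)\cap H^1(\BR_+;L_2)\subset L_\infty(\BR_+;H^1)
\]
applied to $\nabla\bu$, from $\nabla q\in H^1(\BR_+;H^1)$, and from the fact that $\eta$ is a smooth function of $q$.

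Suppose that $X(y,t)=X(y',t)$. Then $|y-y'|\le2\|\bw(t)\|_\infty$ is small, so $y$ and $y'$ are joined in $\overline\Omega$ by a path of length at most $C|y-y'|$. Hence $|y-y'|=|\bw(y,t)-\bw(y',t)|\le C\CI_0|y-y'|$, and $y=y'$.

By Lemma \ref{lem:time}(2), $\int_0^tU\,ds$ converges in $\CY$, and its limit is given by \eqref{eq:limit}. By \eqref{es:data} and \eqref{es:fixed}, the argument of $\CK$ there differs from $(\rho_0-1,\bv_0,0)$ by at most $C\CI_0^2$ in $\CF$. This is (3), in the normalized units.

\emph{Property (2).} Let $H(s)=\int_1^s(P(r)-P(1))r^{-2}\,dr$. Multiplying \eqref{eq:L} by $\bu$ gives
\begin{equation}\label{eq:energy}
\frac{d\CE}{dt}=-\int_\Omega J\,\bS(\nabla\bu\,\bA^{-1}):\nabla\bu\,\bA^{-1}\,dy\le0,\qquad\CE=\int_\Omega\rho_0\Big(\frac{|\bu|^2}2+H(\eta)\Big)dy .
\end{equation}
The energy $\CE$ is comparable to $\|U\|_2^2$ and to $\|(\eta-1,\bu)\|_2^2$. By monotonicity and \eqref{es:mean}, $T\CE(T)\lesssim\CI_0^2T^{1/2}$. Also $\CE(T)\le\CE(0)\lesssim\CI_0^2$, and (2) follows.

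\emph{Uniqueness.} Let $\bu'$ be any global solution with the same data, and let $\wt\bu=\bu-\bu'$. On $(0,T)$, the matrices $\bA$ and $\bA'$ stay in a compact subset of $\{\det>0\}$. Therefore
\[
\big|\bT-\bT'-J\bS(\nabla\wt\bu\,\bA^{-1})\bA^{-\top}\big|\le C_T(1+|\nabla\bu'|)\,|\bA-\bA'| .
\]
We test the difference of the equations with $\wt\bu$. Since $\bA$ is close to $\bI$, \eqref{KS} gives, for some $c>0$,
\[
\frac d{dt}(\rho_0\wt\bu,\wt\bu)+c\|\nabla\wt\bu\|_2^2\le C_T\big(1+\|\nabla\bu'\|_\infty^2\big)\int_0^t\|\nabla\wt\bu\|_2^2\,ds .
\]
As $\nabla\bu'\in L_2(0,T;L_\infty)$, Gronwall's lemma gives $\wt\bu=0$. \qed

\section{Necessity of the Korn--Sobolev inequality}\label{sec:nec}
We no longer assume \eqref{KS}. Suppose instead that the rest state is stable. Constants may now depend on $C_0$.

\subsection{Bound of the initial momentum}
Let $\bv_0\in H^2\cap\CV'$ satisfy $\bS(\nabla\bv_0)\bn=0$ and $\|\bv_0\|_{H^2}+\|\bv_0\|_{\CV'}\le1$. We show that
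\begin{equation}\label{es:dual}
|(\bv_0,\vp)|\lesssim\|\bD(\vp)\|_2\qquad\text{for all }\vp\in H^1 .
\end{equation}

For small $\ep>0$, let $\bu$ be a global solution with data $(1,\ep\bv_0)$ that satisfies \eqref{es:stable}. Then $\|\nabla\bw\|_\infty\lesssim\ep$. The identity \eqref{eq:energy} and \eqref{es:korn2} give
\[
\|(q,\bu)\|_{L_\infty L_2}\lesssim\ep,\qquad\|\nabla\bu\|_{L_2(0,T;L_2)}\le C_T\,\ep .
\]
Hence $\|\bG\|_{L_2(0,T;L_2)}\le C_T\ep^2$.

First let $\dv\vp=0$. Integrating \eqref{eq:lin} in time, we obtain for $0<t<T$
\[
\big|\ep(\bv_0,\vp)-(\bu(t),\vp)-a(\bw(t),\vp)\big|\le C_T\ep^2\|\nabla\vp\|_2 .
\]
Fix $\theta\in C_0^\infty((0,1))$ with $\theta\ge0$ and integral one, and put $\theta_T(t)=T^{-1}\theta(t/T)$. Choose $\ep=\ep(T)$ so small that $C_T\ep\le1/T$, and define
\[
\bar\bu_T=\frac1\ep\int\theta_T\bu\,dt=-\frac1\ep\int\theta_T'\bw\,dt,\qquad\bar\bw_T=\frac1\ep\int\theta_T\bw\,dt .
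\]
Averaging the last inequality against $\theta_T$ gives
\begin{equation}\label{eq:avg}
\big|(\bv_0,\vp)-(\bar\bu_T,\vp)-a(\bar\bw_T,\vp)\big|\le T^{-1}\|\nabla\vp\|_2 .
\end{equation}
We have $\|\bar\bu_T\|_2\lesssim1$. By \eqref{es:stable}, also $\|\nabla\bar\bw_T\|_2\lesssim1$ and $\|\nabla\bar\bu_T\|_2\lesssim1/T$. Every weak limit of $\bar\bu_T$ in $L_2$ is thus constant, and it is zero because $|\Omega|=\infty$. Letting $T\to\infty$ in \eqref{eq:avg}, we obtain \eqref{es:dual} for solenoidal $\vp$.

Now let $\vp\in H^1$ have bounded support, and put $\vp_1=\nabla\Delta^{-1}(1_\Omega\dv\vp)$. Then $\vp_1\in H^1$ and $\|\vp_1\|_\CV\lesssim\|\bD(\vp)\|_2$, while $\vp-\vp_1$ is solenoidal. Since $|(\bv_0,\vp_1)|\le\|\vp_1\|_\CV$, the bound \eqref{es:dual} holds for $\vp$. By density it holds on $H^1$.

\subsection{Completion of the proof of Theorem \ref{thm:main}}
By \eqref{es:korn2}, the equation $(\CJ\ell,\vp)+a(\CJ\ell,\vp)=\ell(\vp)$ defines a bounded symmetric operator $\CJ:(H^1)'\to H^1$. We identify $L_2$ with a subspace of $(H^1)'$. For $\bv\in H^1$,
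\[
(\bv-\CJ\bv,\vp)+a(\bv-\CJ\bv,\vp)=a(\bv,\vp),
\]
so that $\|\bv-\CJ\bv\|_{H^1}\lesssim\|\bD(\bv)\|_2$. Applying this to $\bv$ and to $\CJ\bv$, we get
\begin{equation}\label{es:J}
\|\bv-\CJ^2\bv\|_\CV\lesssim\|\bD(\bv)\|_2,\qquad\|\CJ^2\bv\|_\CV\lesssim\|\bv\|_\CV .
\end{equation}

Fix $\bv\in H^1$, and choose $\ell\in\CV'$ of norm one with $\ell(\bv)=\|\bv\|_\CV$. Put $\bv_0=\CJ^2\ell$. Then $(\bv_0,\vp)=\ell(\CJ^2\vp)$, so $\|\bv_0\|_{\CV'}\lesssim1$ by \eqref{es:J}. Moreover $a(\bv_0,\vp)=(\CJ\ell-\bv_0,\vp)$, where $\|\CJ\ell\|_{H^1}+\|\bv_0\|_{H^1}\lesssim1$. Elliptic regularity gives $\|\bv_0\|_{H^2}\lesssim1$ and $\bS(\nabla\bv_0)\bn=0$. (This is \eqref{es:reg} for a large real $\lambda$, with $q=-\lambda^{-1}\dv\bv_0$, $f=0$, and $\nu-\lambda^{-1}$ in place of $\nu$.)

Thus \eqref{es:dual} applies to a fixed multiple of $\bv_0$, and
\[
\|\bv\|_\CV=\ell(\bv-\CJ^2\bv)+(\bv_0,\bv)\lesssim\|\bD(\bv)\|_2 .
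\]
This is \eqref{KS}, and Theorem \ref{thm:main} is proved. \qed

\begin{Rmk}
Suppose only the $L_\infty$ part of \eqref{es:stable}. Then \eqref{eq:avg} still holds, with $\|\nabla\bar\bw_T\|_\infty\lesssim1$ and $\|\nabla\bar\bu_T\|_\infty\lesssim1/T$. It yields $|(\bv_0,\vp)|\lesssim\|\bD(\vp)\|_1$ for solenoidal $\vp\in H^1$ of bounded support. This is false in the slab $\BR^2\times(-1,1)$. Indeed, take $0\ne\psi\in C_0^\infty(\BR^2)$ and $\zeta\in C_0^\infty((-1,1))$ with integral one. With $x'=(x_1,x_2)$ and $\psi_R=\psi(x'/R)$, put
\[
\vp=\big(-x_3\nabla_{x'}\psi_R,\ \psi_R+\tfrac12x_3^2\Delta_{x'}\psi_R\big),\qquad\bv_0=R^{-5/3}\psi_R\,\zeta(x_3)\,\mathbf e_3 .
\]
Then $\dv\vp=0$, and $\|\bD(\vp)\|_1+\|\bv_0\|_{H^2\cap L_{6/5}}$ stays bounded as $R\to\infty$. But $(\bv_0,\vp)$ grows like $R^{1/3}$.
\end{Rmk}

\section{Proof of Corollary \ref{cor:ex}}\label{sec:ex}
(a) A bounded domain $G$ is a John domain with constant $\alpha$ if there is $x_0\in G$ such that each $x\in G$ is joined to $x_0$ by a curve $\gamma$, parametrized by arc length from $x$, with $\operatorname{dist}(\gamma(s),\pd G)\ge s/\alpha$. Let $\langle\cdot\rangle_G$ denote the mean over $G$. On such a domain the Korn inequality \cite{DRS} and the Sobolev--Poincar\'e inequality \cite{Haj} hold in the form
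\[
\|\nabla\bv-\langle\nabla\bv\rangle_G\|_{L_2(G)}\le C_\alpha\|\bD(\bv)\|_{L_2(G)},\qquad\|\bv-\langle\bv\rangle_G\|_{L_6(G)}\le C_\alpha\|\nabla\bv\|_{L_2(G)},
\]
with $C_\alpha$ depending only on $\alpha$. Let $G$ increase to $\Omega$. For $\bv\in H^1(\Omega)$ both means tend to zero, since $|G|\to\infty$. Fatou's lemma gives \eqref{KS}.

For an exterior domain we take $G=\Omega\cap B_n$ with $n$ large. For the domain above a Lipschitz graph we take $G=\{|x'|<n,\ 0<x_3-h(x')<n\}$. These sets are uniformly bi-Lipschitz images of dilates of one cylinder.

(b) Apply \eqref{KS} on each piece and add the results.

(c) Let $B$ be one of the balls and $\Sigma=2B\setminus\overline B$. Subtract from $\bv$ the rigid motion given by Korn's inequality on $\Sigma$, extend the difference to $B$, and add the rigid motion back. The extension satisfies $\|\bD(\bv)\|_{L_2(B)}\le C\|\bD(\bv)\|_{L_2(\Sigma)}$, and by scaling $C$ does not depend on $B$. If $\bv$ has bounded support, only finitely many balls are involved, and the extension lies in $H^1(\Omega')$. So \eqref{KS} for $\Omega'$ implies \eqref{KS} for such $\bv$, and then for all $\bv\in H^1(\Omega)$ by density.

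For the last assertion, assume \eqref{KS}. Fix $x\in\Omega$ and put $m(R)=R^{-3}|\Omega\cap B_R(x)|$. Testing \eqref{KS} with a cut-off function gives $m(R/2)\le Cm(R)^3$. If $Cm(R)^2\le1/2$ for some $R$, then $m(2^{-n}R)\to0$ as $n\to\infty$. This is impossible, as $x$ is an interior point. Hence $m(R)\ge(2C)^{-1/2}$ for all $x$ and $R$. \qed

\end{document}
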